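\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hJ}{\widehat{\mathcal{J}}_G}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bD}{\bar{\mathsf{D}}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\ip}[1]{\mathbf{i}_{#1}}
\newcommand{\Ld}[1]{\boldsymbol{\pounds}_{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
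\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Dirac optimal reduction for arbitrary proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\centerline{\textbf{Abstract}}
We show that optimal point and orbit reduction can be carried out for every proper Lie group action that preserves a closed Dirac structure. None of the three additional hypotheses in the reduction theorems of Jotz and Ratiu is needed. One of them, the properness of the isotropy action on a level set, had been assumed even for Poisson manifolds. We then compare optimal with standard reduction, assuming only that the latter exists. For a connected Lie group $G$, the presymplectic leaves of the quotient are optimal reduced spaces for all such actions if and only if $G$ is of type (R), that is, has polynomial growth.
\end{abstract}

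\noindent\textbf{AMS Classification:} Primary subjects: 53D20, 53D17. Secondary subjects: 70G45, 70G65, 22E15.

\noindent\textbf{Keywords:} Dirac structures, singular reduction, proper action, optimal momentum map, groups of type (R).

\tableofcontents

\section{Introduction}

A closed Dirac structure \citep{Courant90} partitions a manifold into presymplectic leaves. Poisson structures, closed two-forms and regular foliations are special cases. The symmetries of such a structure often have no momentum map in the classical sense. For Poisson manifolds, a substitute is the optimal momentum map, the projection onto the leaf space of the distribution spanned by the Hamiltonian vector fields of invariant functions. Its level sets are reduced in \cite{Ortega02} and \cite{OrRa04}, and \cite{FeOrRa09} identify the resulting spaces with the symplectic leaves of the strata of the orbit space.

\cite{JoRa10} carried this theory over to a proper action of a Lie group $G$ on a closed Dirac manifold $(M,\sD)$. The action singles out two families of subspaces $\sE_G\subseteq\sE\subseteq\sD$. When these are smooth, their projections $\D_G\subseteq\D$ to $TM$ are called the optimal distributions. The point reduction theorems of that paper (Theorems 6.1 and 6.2) rest on three hypotheses:
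\begin{enumerate}
\item[(H1)] $\sE$ is spanned pointwise by sections that descend to $M/G$;
\item[(H2)] $\D$ is integrable;
\item[(H3)] the isotropy subgroup of the leaf to be reduced acts properly on that leaf.
\end{enumerate}

Our first result removes all three. The distributions spanned by the smooth sections of $\sE$ and $\sE_G$ are always integrable (Theorem \ref{thm:integrable}); they are the optimal distributions of Jotz and Ratiu whenever those are defined. The isotropy subgroup of a leaf always acts properly on it (Theorem \ref{thm:proper}). Consequently, \emph{the two point reductions and the orbit reduction exist, and agree, at every point of every proper Dirac action} (Theorems \ref{thm:point} and \ref{thm:orbit}). Hypothesis (H3) also appears in the Poisson theory, and \citet[Example 3.5]{Ortega02} presents an action for which it is said to fail. We explain in Example \ref{ex:torus} why that action is not a counterexample.

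Our second result concerns standard reduction. Under (H1), the strata of $M/G$ are Dirac manifolds \citep{JoRaSn11,JoRa11}, and under (H1)--(H3) their presymplectic leaves are the optimal reduced spaces \citep[Theorem 7.1]{JoRa10}. This conclusion makes sense as soon as the pointwise image of $\sD$ on a stratum is smooth. In that generality the rank of $\D_G$ may jump upwards, so that $\D_G$ is not a smooth distribution, and one has to reduce the integral manifolds of $\D_G$ itself. We give a necessary and sufficient condition for a leaf to be obtained in this way (Theorem \ref{thm:criterion}). We then prove that \emph{the condition holds for all actions of $G$ if and only if $G$ is of type} (R) (Theorem \ref{thm:typeR}). Compact groups, nilpotent groups and Euclidean motion groups are of this type. For every connected group that is not, we construct a counterexample on $G\times\R$.

Later work has clarified when a Dirac structure passes to a quotient. \cite{BrFe14} treat free actions under a regularity condition. \cite{FrMa18} characterize the submersions with connected fibers along which a Dirac structure can be pushed forward, and show by an example that the analogue of $\D_G$ need not then be a singular foliation. \cite{AAFM26} extend the characterization to quotients of submanifolds. Closest in spirit to our second result is a theorem of \cite{FrMT24} on a different operation: if the tangent product of two Dirac structures is smooth, then their leaves intersect cleanly.

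\paragraph{Outline of the paper.}
Section \ref{sec:prelim} collects the background. Integrability is proved in Section \ref{sec:distributions} and properness in Section \ref{sec:momentum}. The reduction theorems follow in Section \ref{sec:reduction}, and Section \ref{sec:comparison} contains the comparison with standard reduction. The examples in Section \ref{sec:examples} mark the limits of the results. An appendix proves the property of representations that is used for groups of type (R).

\paragraph{Notations and conventions.}
Manifolds are Hausdorff and second countable. Throughout, $(M,\sD)$ is a closed Dirac manifold and $G$ is a connected Lie group with a smooth proper action $\Phi$ on $M$ that preserves $\sD$; we call this a \emph{proper Dirac action}. The orbit map is $\pi:M\to M/G$, and $\xi_M$ is the infinitesimal generator of $\xi\in\lie g$. We write $W^H$ for the subspace of $W$ fixed by $H$, and $\Ann$ for the pointwise annihilator.

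An injectively immersed submanifold $N\subseteq M$ is \emph{initial} if every smooth map into $M$ with values in $N$ is smooth as a map into $N$. Every subgroup $K\subseteq G$ has a unique structure of initial Lie subgroup, possibly with uncountably many components. Its Lie algebra is $\{\xi\mid\exp(\R\xi)\subseteq K\}$ \citep[III, \S4.5]{Bourbaki89}. As in the papers cited above, subgroups and leaves always carry these structures, and not the subspace topology.

\section{Generalized distributions, Dirac structures, and proper actions}\label{sec:prelim}

\subsection{Generalized distributions}

A \emph{generalized distribution} $\Delta$ in a vector bundle over $M$ is a choice of a linear subspace $\Delta(m)$ in each fiber. We denote by $\Gamma(\Delta)$ the set of smooth local sections of the bundle with values in $\Delta$. We call $\Delta$ \emph{smooth} if each of its elements is a value of such a section. An \emph{integral manifold} of $\Delta\subseteq TM$ is a connected immersed submanifold $N$ with $T_xN=\Delta(x)$ for all $x\in N$.

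We use the theorem of \cite{Stefan74} and \cite{Sussmann73} in the following form. Suppose that $\Delta\subseteq TM$ is spanned pointwise by a family $\mathcal X$ of local vector fields. Then $\Delta$ has an integral manifold through every point if and only if the flows of the elements of $\mathcal X$ preserve $\Delta$. In this case $\Delta$ is called \emph{integrable}. Its maximal integral manifolds, the \emph{leaves}, are initial submanifolds, and they are the accessible sets both of $\mathcal X$ and of $\Gamma(\Delta)$. In particular, if one integrable distribution is contained in another, each leaf of the first lies in a leaf of the second.

A curve tangent to an integrable distribution may pass from one leaf to another. This can only happen if the rank changes.

\begin{lemma}\label{lem:curve}
Let $\Delta$ be integrable, and let $c$ be a smooth curve tangent to $\Delta$ such that $\dim\Delta(c(t))$ is constant. Then $c$ lies in one leaf.
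\end{lemma}

\begin{proof}
Fix $t_0$. Choose sections of $\Delta$ whose values form a basis of $\Delta(c(t_0))$, with flows $\phi^1,\dots,\phi^k$. Let $W$ be a submanifold through $c(t_0)$ that is complementary to $\Delta(c(t_0))$. Then $(u,w)\mapsto\phi^1_{u_1}\circ\dots\circ\phi^k_{u_k}(w)$, $w\in W$, is a chart near $c(t_0)$, and each plaque $\{w=\mathrm{const}\}$ lies in a leaf. At the points of the chart where $\Delta$ has rank $k$, it therefore equals the tangent space of the plaque. Hence $w$ is constant along $c$ near $t_0$.
\end{proof}

\subsection{Closed Dirac structures}

A closed Dirac structure is a subbundle $\sD\subseteq TM\oplus T^*M$ that is Lagrangian for the pairing $\langle(v,a),(w,b)\rangle=a(w)+b(v)$ and whose sections are closed under the bracket
\[
[(X,\alpha),(Y,\beta)]=([X,Y],\Ld X\beta-\ip Y\dr\alpha).
\]
The bracket is skew-symmetric on $\Gamma(\sD)$. By \cite{Courant90}, the projection $\mathsf G_1=\pi_{TM}(\sD)$ is integrable, and each of its leaves $S$ carries a closed two-form $\omega_S$ such that
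\begin{equation}\label{eq:leaf}
\sD(m)=\{(v,a)\mid v\in T_mS,\ a|_{T_mS}=\ip v\omega_S\},\qquad m\in S.
\end{equation}

The flow of a section of $\mathsf G_1$ need not preserve $\sD$, but it does so up to a gauge transformation. This is well known (see, for instance, \citealp{Gualtieri11}); we include the short proof.

\begin{lemma}\label{lem:flow}
Let $(X,\alpha)$ be a global section of $\sD$ such that $X$ has a complete flow $\phi$. Put $B_t=\int_0^t\phi_\tau^*\dr\alpha\,d\tau$ and
\[
U_t(Y,\beta)=\bigl(\phi_t^*Y,\ \phi_t^*\beta-\ip{\phi_t^*Y}B_t\bigr).
\]
Then $U_t$ maps $\Gamma(\sD)$ to itself, and $\frac{d}{dt}\big|_{t=0}U_t(Y,\beta)=[(X,\alpha),(Y,\beta)]$.
\end{lemma}

\begin{proof}
The flow preserves each leaf $S$. There $\Ld X\omega_S=\dr\alpha|_S$, so that $\phi_t^*\omega_S=\omega_S+B_t|_S$. For $(Y,\beta)\in\Gamma(\sD)$ we get $\ip{\phi_t^*Y}\omega_S=(\phi_t^*\beta-\ip{\phi_t^*Y}B_t)|_S$, and \eqref{eq:leaf} gives the first claim. The second follows by differentiation.
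\end{proof}

\subsection{Proper actions}

The following consequences of the Tube Theorem can be found in \cite{DuKo00} and \cite{OrRa04}. Let $m\in M$, and let $H=G_m$ be its compact isotropy group. Put
\begin{align*}
\V(m)&=\{\xi_M(m)\mid\xi\in\lie g\}, & \T_G(m)&=(T_mM)^H,\\
\V_G^\circ(m)&=(\Ann\V(m))^H, & \T(m)&=\T_G(m)+\V(m).
\end{align*}
These are the smooth $G$-invariant distributions denoted by the same symbols in \cite{JoRa10}. The distributions $\T_G$ and $\T$ are integrable. Their leaves are embedded, and are the connected components of the isotropy type manifolds $M_H$ and of the orbit type manifolds $M_{(H)}$, respectively.

If a Lie group, connected or not, acts properly with a single orbit type, then the orbit space is a manifold and the orbit map is a submersion. In particular, for each leaf $P$ of $\T$, the \emph{stratum} $\bar P=\pi(P)$ is a manifold. For $m\in P$, the map $T_m\pi:\T_G(m)\to T_{\pi(m)}\bar P$ is onto. Moreover, there is an isomorphism
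\begin{equation}\label{eq:bar}
\V_G^\circ(m)\to T^*_{\pi(m)}\bar P,\quad a\mapsto\bar a,\qquad\text{given by}\quad\bar a\circ T_m\pi=a|_{T_mP}.
\end{equation}

We use the averaging procedure of \cite{JoRaSn11} in the following form.

\begin{lemma}\label{lem:average}
Let $\Delta\subseteq TM\oplus T^*M$ be a $G$-invariant generalized distribution, let $s\in\Gamma(\Delta)$ be defined near $m$, and let $H=G_m$. Then $\Delta$ has a global $G$-invariant section $s^G$ whose vector part is complete and such that $s^G(m)=\int_Hh\cdot s(m)\,dh$.
\end{lemma}

\begin{proof}
Take a tube $G\times_HB$ at $m$ such that $s$ is defined along the slice $B$. Multiply $s|_B$ by a compactly supported function on $B$ that equals $1$ at $m$, and average over $H$. Extend the result equivariantly to the tube, and by zero to $M$. The vector part is invariant and is supported in the saturation of a compact set. Its integral curves thus exist for a uniform time, so it is complete.
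\end{proof}

\section{The optimal distributions}\label{sec:distributions}

Following \cite{JoRa10}, we consider the $G$-invariant generalized distributions
\[
\sE=\sD\cap(\T\oplus\V_G^\circ),\quad \sE_G=\sD\cap(\T_G\oplus\V_G^\circ),\quad
\D=\pi_{TM}(\sE),\quad \D_G=\pi_{TM}(\sE_G).
\]
They are defined pointwise, and we do not assume that any of them is smooth.

\begin{definition}
The \emph{smooth optimal distributions} of orbit type and of isotropy type are
\[
\F(m)=\{X(m)\mid(X,\alpha)\in\Gamma(\sE)\},\qquad
\F_G(m)=\{X(m)\mid(X,\alpha)\in\Gamma(\sE_G)\}.
\]
\end{definition}

A $G$-invariant section of $\sE$ takes its values in $\sE_G$, and $\sE_G(m)=\sE(m)^{G_m}$. By Lemma \ref{lem:average}, smoothness of $\sE$ therefore implies smoothness of $\sE_G$, and in that case $\F=\D$ and $\F_G=\D_G$. This happens under (H1), but also in other situations (Example \ref{ex:su2}).

\begin{lemma}\label{lem:invariant}
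In Lemma \ref{lem:flow}, suppose that $(X,\alpha)$ is a $G$-invariant section of $\sE$. Then $U_t$ preserves $\Gamma(\sE)$ and $\Gamma(\sE_G)$. Consequently, $\phi_t$ preserves $\F$ and $\F_G$, and $[(X,\alpha),\Gamma(\sE)]\subseteq\Gamma(\sE)$.
\end{lemma}

\begin{proof}
Since $\phi_t$ is equivariant, it preserves $\V$, $\T_G$, $\T$ and $\V_G^\circ$. For $\xi\in\lie g$ we have
\[
\ip{\xi_M}\dr\alpha=\Ld{\xi_M}\alpha-\dr(\alpha(\xi_M))=0.
\]
Hence $B_t$ is $G$-invariant and $\ip{\xi_M}B_t=0$. Let $v=v_0+u$ with $v_0\in\T_G(m)$ and $u\in\V(m)$. Then $\ip vB_t=\ip{v_0}B_t$ is fixed by $G_m$ and vanishes on $\V(m)$, so it belongs to $\V_G^\circ(m)$. Together with Lemma \ref{lem:flow}, this proves the first claim. The other two follow by taking vector parts and by differentiating at $t=0$.
\end{proof}

Invariant sections need not span $\sE$, so the next statement requires a further argument.

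\begin{proposition}\label{prop:bracket}
The set $\Gamma(\sE)$ is closed under the bracket, and $\F_G\subseteq\F\subseteq\F_G+\V$.
\end{proposition}

\begin{proof}
Fix $m\in M$. For $s\in\Gamma(\sE)$ defined near $m$, write $s=s^G+s'$ with $s^G$ as in Lemma \ref{lem:average}. The group $G_m$ acts trivially on $\T(m)/\V(m)$ and on $\V_G^\circ(m)$. Hence $s'(m)\in\V(m)\oplus\{0\}$, which proves the inclusions.

By Lemma \ref{lem:invariant} and skew-symmetry, it remains to show that $[(X,\alpha),(Y,\beta)](m)\in\sE(m)$ for two sections of $\sE$ that satisfy
\[
\alpha(m)=\beta(m)=0,\qquad X(m)=\xi_M(m),\qquad Y(m)=\eta_M(m)
\]
with $\xi,\eta\in\lie g$. The bracket lies in $\sD$. Both $X$ and $Y$ are tangent to the orbit type manifold through $m$, so $[X,Y](m)\in\T(m)$.

Since $\beta(m)=0$, the value $(\Ld X\beta)(m)$ depends on $X$ only through $X(m)$. Since $\alpha(\eta_M)$ vanishes identically, $\ip{\eta_M}\dr\alpha=\Ld{\eta_M}\alpha$. Therefore
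\[
(\Ld X\beta-\ip Y\dr\alpha)(m)=(\Ld{\xi_M}\beta)(m)-(\Ld{\eta_M}\alpha)(m).
\]
Both terms on the right lie in $\V_G^\circ(m)$, because $\V_G^\circ$ is $G$-invariant.
\end{proof}

\begin{theorem}\label{thm:integrable}
For every proper Dirac action, the distributions $\F_G$, $\F$ and $\F_G+\V$ are integrable. The leaves of $\F_G+\V$ are the sets $G\cdot L$, where $L$ is a leaf of $\F_G$.
\end{theorem}

\begin{proof}
Let $\mathcal X$ be the family of complete vector parts of global invariant sections of $\sE$. It spans $\F_G$ pointwise by Lemma \ref{lem:average}. By Lemma \ref{lem:invariant}, its flows preserve $\F_G$, $\F$ and $\V$, and so do the flows of the infinitesimal generators. Hence $\F_G$ and $\F_G+\V$ are integrable. The flows of $\mathcal X$ commute with the action and $G$ is connected. So the accessible sets of $\mathcal X\cup\{\xi_M\mid\xi\in\lie g\}$ are the sets $O=G\cdot L$.

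Since all these flows preserve $\F$, the rank of $\F$ is constant on each such $O$. By Proposition \ref{prop:bracket}, $\F|_O$ is then a smooth involutive subbundle of $TO$. The Frobenius theorem on $O$ gives an integral manifold of $\F$ through each point of $O$. Thus the smooth distribution $\F$ is integrable.
\end{proof}

We shall also need the distribution
\[
\Q=\T_G\cap\mathsf G_1,
\]
which contains $\D_G$. By Lemma \ref{lem:average}, it is spanned pointwise by the complete vector parts of invariant sections of $\sD$. Their flows preserve both $\T_G$ and $\mathsf G_1$, so $\Q$ is integrable. Each of its leaves lies in one presymplectic leaf and in one isotropy type manifold.

\section{The optimal momentum maps}\label{sec:momentum}

\subsection{The momentum maps and their level sets}

By Theorem \ref{thm:integrable}, the projections onto the leaf spaces
\[
\J:M\to M/\F\qquad\text{and}\qquad\J_G:M\to M/\F_G
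\]
are defined for every proper Dirac action. Under (H1), they are the orbit type and isotropy type optimal momentum maps of \cite{JoRa10}. A third map takes into account those vectors of $\D_G$ that do not come from smooth sections.

\begin{definition}\label{def:pointwise}
Two points of $M$ are \emph{equivalent} if they can be joined by a piecewise smooth curve that is tangent to $\D_G$ and lies in one leaf of $\Q$. The projection $\hJ$ onto the set of equivalence classes is the \emph{pointwise optimal momentum map}. A level set $L$ of $\hJ$ is \emph{clean} if it is an initial submanifold with $T_mL=\D_G(m)$ for all $m\in L$.
\end{definition}

Each level set of $\hJ$ is a union of level sets of $\J_G$. The two maps coincide if $\sE_G$ is smooth (Corollary \ref{cor:constant}). The group $G$ permutes the level sets of each of the three maps. The isotropy subgroup of the value with level set $L$ is
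\[
G_L=\{g\in G\mid gL=L\}.
\]

\subsection{Properness of the isotropy action}

\begin{definition}
A connected initial submanifold $L\subseteq M$ is a \emph{block} if
\begin{enumerate}
\item[(B1)] $gL=L$ for every $g\in G$ with $gL\cap L\neq\emptyset$;
\item[(B2)] $\exp(\R\xi)\cdot m\subseteq L$ whenever $m\in L$ and $\xi_M(m)\in T_mL$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:blocks}
The leaves of a $G$-invariant integrable distribution are blocks. So are the clean level sets of $\hJ$.
\end{lemma}

\begin{proof}
In both cases (B1) holds because $G$ preserves the partition. Let $\Delta$ be invariant and $\xi_M(m)\in\Delta(m)$. The curve $c(t)=\exp(t\xi)\cdot m$ has velocity $T_m\Phi_{\exp(t\xi)}\,\xi_M(m)$. It is therefore tangent to $\Delta$, and $\dim\Delta(c(t))$ is constant. If $\Delta$ is integrable, Lemma \ref{lem:curve} gives (B2).

If $\xi_M(m)\in\D_G(m)$, then $c$ is tangent to $\D_G$, and it lies in a leaf of $\Q$ by the first part. Hence it lies in a level set of $\hJ$.
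\end{proof}

The next theorem does not involve the Dirac structure.

\begin{theorem}\label{thm:proper}
Let $L$ be a block for a proper action of $G$ on $M$.
\begin{enumerate}
\item For all $m\in L$, we have $G_m\subseteq G_L$ and $\lie g_L=\{\xi\in\lie g\mid\xi_M(m)\in T_mL\}$.
\item The group $G_L$ is second countable, and it acts smoothly and properly on $L$.
\item Suppose that $L$ lies in a leaf $P$ of $\T$. Then $L/G_L$ is a manifold, the projection $\pi_L:L\to L/G_L$ is a submersion, and $\pi$ induces an injective immersion $L/G_L\to\bar P$.
\end{enumerate}
\end{theorem}

\begin{proof}
The action of $G_L$ on $L$ is smooth because $L$ is initial. Statement 1 then follows from (B1) and (B2).

To prove properness, let $g_n\in G_L$, and suppose that $x_n\to x$ and $g_nx_n\to y$ in $L$. We must find a subsequence of $(g_n)$ that converges in $G_L$. Since the action on $M$ is proper, we may assume that $g_n\to g$ in $G$. Then $gx=y$, so $g\in G_L$ by (B1). After replacing $g_n$ by $g^{-1}g_n$, we may assume that $g=e$ and $y=x$.

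Choose a linear complement $\lie q$ of $\lie g_L$ in $\lie g$. For large $n$ we can write
\[
g_n=\exp(\eta_n)\exp(\zeta_n),\qquad\eta_n\in\lie q,\quad\zeta_n\in\lie g_L,\quad\eta_n,\zeta_n\to0.
\]
By statement 1, the map
\[
\Psi:\lie q\times L\to M,\qquad\Psi(\eta,z)=\exp(\eta)\cdot z,
\]
is an immersion at $(0,x)$. It is therefore injective on a neighborhood of $(0,x)$ in $\lie q\times L$. Now
\[
\Psi(\eta_n,\exp(\zeta_n)\cdot x_n)=\Psi(0,g_nx_n),
\]
and both arguments tend to $(0,x)$ in $\lie q\times L$. Hence $\eta_n=0$ for large $n$, and $g_n=\exp(\zeta_n)\to e$ in $G_L$. So the action is proper. In particular, $g\mapsto gx$ is a proper map from $G_L$ to the $\sigma$-compact space $L$, and $G_L$ has countably many components.

Assume now that $L\subseteq P$. By the Tube Theorem for the action of $G_L$, the isotropy group of a point near $x\in L$ is conjugate in $G_L$ to a subgroup of $G_x$. This subgroup is isomorphic to the compact Lie group $G_x$, so it equals $G_x$. Since $L$ is connected, the action of $G_L$ has a single orbit type. Thus $L/G_L$ is a manifold and $\pi_L$ is a submersion. The induced map to $\bar P$ is injective by (B1). It is an immersion because $\ker T_x\pi_L=T_xL\cap\V(x)$ by statement 1.
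\end{proof}

\section{Optimal reduction}\label{sec:reduction}

\subsection{Optimal point reduction}

\begin{theorem}\label{thm:point}
Let $G$ act properly on a closed Dirac manifold $(M,\sD)$, preserving $\sD$. Let $L$ be a level set of $\J$, a level set of $\J_G$, or a clean level set of $\hJ$.

Then $G_L$ acts properly on $L$, the orbit space $M_L=L/G_L$ is a manifold, and $\pi_L:L\to M_L$ is a submersion. There is a unique two-form $\omega_L$ on $M_L$ such that
\begin{equation}\label{eq:reduced}
(\pi_L^*\omega_L)(v,w)=a(w)\qquad\text{whenever }v,w\in T_mL\text{ and }(v,a)\in\sD(m),
\end{equation}
and this form is closed.
\end{theorem}

We call $(M_L,\omega_L)$ the \emph{optimal reduced space} of $L$.

\begin{proof}
By Theorem \ref{thm:integrable} and Lemma \ref{lem:blocks}, $L$ is a block. It lies in a leaf of $\T$ and in a presymplectic leaf $S$, because $\F$, $\F_G$ and $\Q$ are contained in $\T$ and in $\mathsf G_1$. Theorem \ref{thm:proper} gives the assertions on the action and the quotient.

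Since $S$ is initial, the inclusion $\iota:L\to S$ is smooth. By \eqref{eq:leaf}, condition \eqref{eq:reduced} says that $\pi_L^*\omega_L=\iota^*\omega_S$. Each $g\in G_L$ preserves $S$ and $\omega_S$, so $\iota^*\omega_S$ is $G_L$-invariant.

If $v\in T_mL\subseteq\D(m)$, there is $a\in\V_G^\circ(m)$ with $(v,a)\in\sD(m)$. Then $\omega_S(v,\xi_M(m))=a(\xi_M(m))=0$ for all $\xi\in\lie g_L$. Thus $\iota^*\omega_S$ is basic, and it is the pullback of a unique form $\omega_L$. This form is closed because $\omega_S$ is closed and $\pi_L$ is a surjective submersion.
\end{proof}

\begin{remark}
If $\sD$ is the graph of a Poisson structure, then $\sE=\sE_G$ is spanned by the pairs $(X_f,\dr f)$ with $f$ invariant, and $\J=\J_G$ is the optimal momentum map of Ortega and Ratiu. Hence the properness hypothesis in \citet[Theorem 3.1]{Ortega02} and \citet[Theorem 9.1.1]{OrRa04} is satisfied at every value.
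\end{remark}

\subsection{Optimal orbit reduction and comparison of the three methods}

\begin{theorem}\label{thm:orbit}
Let $L'\subseteq L\subseteq O$ be the leaves of $\F_G$, $\F$ and $\F_G+\V$ through an arbitrary point of $M$. Then $G$ acts properly on $O$, and $O/G$ is a manifold. It carries a unique closed two-form $\omega_O$ such that
\[
(\pi_O^*\omega_O)(v+u,w+u')=a(w)
\]
whenever $x\in O$, $v,w\in\F_G(x)$, $u,u'\in\V(x)$ and $(v,a)\in\sD(x)$. The inclusions induce presymplectomorphisms
\[
(M_{L'},\omega_{L'})\longrightarrow(M_L,\omega_L)\longrightarrow(O/G,\omega_O).
\]
\end{theorem}

\begin{proof}
The leaf $O=G\cdot L'$ is a block with $G_O=G$, and it lies in a leaf $P$ of $\T$. By Theorem \ref{thm:proper}, the three quotients are manifolds that are injectively immersed in $\bar P$. The maps between them are smooth because the leaves are initial. The three quotients have the same image $\pi(L')$ in $\bar P$, and the same tangent spaces $T\pi(\F_G)$ by Proposition \ref{prop:bracket}. So both maps are diffeomorphisms.

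The first map preserves the forms by \eqref{eq:reduced}. Define $\omega_O$ by transporting $\omega_{L'}$. The stated formula then holds at the points of $L'$, and hence on all of $O$ by $G$-invariance. It determines $\omega_O$ because $TO=(\F_G+\V)|_O$.
\end{proof}

\section{Comparison of optimal and standard Dirac reduction}\label{sec:comparison}

\subsection{Dirac strata}

Let $\bar P=\pi(P)$ be a stratum. Using \eqref{eq:bar}, put
\[
\bD(\pi(m))=\{(T_m\pi(v),\bar a)\mid(v,a)\in\sE_G(m)\},\qquad m\in P.
\]
By invariance, the right-hand side depends only on $\pi(m)$. It is a Lagrangian subspace. Indeed, $\sD(m)^{G_m}$ is Lagrangian in $(T_mM\oplus T_m^*M)^{G_m}\cong\T_G(m)\oplus\T_G(m)^*$, and $\bD(\pi(m))$ is its forward image under $T_m\pi$. The projection of $\bD$ to $T\bar P$ is $T\pi(\D_G)$.

Averaging over $G_m$ shows that $\sE(m)$ has the same image as $\sE_G(m)$. Under (H1), $\bD$ is therefore the reduced Dirac structure of \cite{JoRaSn11}.

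\begin{definition}
The stratum $\bar P$ is a \emph{Dirac stratum} if $\bD$ is a smooth subbundle of $T\bar P\oplus T^*\bar P$.
\end{definition}

We study such strata through the leaves of $\Q$. Let $Q\subseteq P$ be one of these leaves. It lies in a presymplectic leaf $S$ and in some $M_H$. By Lemma \ref{lem:blocks} and Theorem \ref{thm:proper}, the group $A=G_Q/H$ acts freely and properly on $Q$, and its Lie algebra $\lie a$ satisfies
\[
\lie a\cdot x=\V(x)\cap T_xQ,\qquad x\in Q.
\]
This action preserves the pullback $\omega_Q$ of $\omega_S$. We define
\[
\kappa:Q\to\Lambda^2\lie a^*,\qquad\kappa(x)(\xi,\eta)=\omega_Q(\xi_Q(x),\eta_Q(x)).
\]

\begin{lemma}\label{lem:kappa}
The map $\kappa$ is $A$-equivariant, and its differential vanishes on $\D_G$. For all $x\in Q$,
\begin{gather}
\D_G(x)=\{v\in T_xQ\mid\omega_Q(v,\lie a\cdot x)=0\},\label{eq:orthogonal}\\
\dim\D_G(x)=\dim T_x\pi(\D_G(x))+\dim\ker\kappa(x).\label{eq:dimension}
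\end{gather}
In particular, $\dim\D_G$ is upper semicontinuous on $Q$.
\end{lemma}

\begin{proof}
If $(v,a)\in\sE_G(x)$, then $v\in T_xQ$ and $\omega_Q(v,\lie a\cdot x)=a(\lie a\cdot x)=0$. Conversely, let $v$ belong to the right-hand side of \eqref{eq:orthogonal}. The linear form $\ip v\omega_S$ on $T_xS$ is $H$-invariant and vanishes on $\lie a\cdot x=(\V(x)\cap T_xS)^H$. Hence it vanishes on $\V(x)\cap T_xS$, and it extends to an element of $\Ann\V(x)$. The $H$-average $a$ of this extension satisfies $(v,a)\in\sE_G(x)$. This proves \eqref{eq:orthogonal}.

The kernel of $T_x\pi$ on $\D_G(x)$ is $\D_G(x)\cap\lie a\cdot x\cong\ker\kappa(x)$, which gives \eqref{eq:dimension}.

Equivariance follows from the invariance of $\omega_Q$. As $\omega_Q$ is also closed, the forms $\ip{\xi_Q}\omega_Q$ are closed. Therefore
\[
\dr\bigl(\omega_Q(\xi_Q,\eta_Q)\bigr)=\Ld{\eta_Q}\ip{\xi_Q}\omega_Q=\ip{[\eta_Q,\xi_Q]}\omega_Q.
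\]
This form vanishes on $\D_G$ by \eqref{eq:orthogonal}.
\end{proof}

The first part of the next proposition is proved by a familiar density argument; compare \cite{Bursztyn11} and \cite{FrMa18}.

\begin{proposition}\label{prop:strata}
Let $\bar P$ be a Dirac stratum, and let $Q\subseteq P$ be a leaf of $\Q$.
\begin{enumerate}
\item The Dirac structure $\bD$ is closed.
\item The set $\pi(Q)$ is an initial submanifold of $\bar P$, diffeomorphic to $Q/A$. It is a union of presymplectic leaves of $\bD$.
\item Every level set of $\hJ$ in $P$ projects into one presymplectic leaf of $\bD$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\bar s_i=(\bar X_i,\bar\alpha_i)$, $i=1,2,3$, be sections of $\bD$ on a common open set, and let $p=\pi|_Q$. At every point $x\in Q$ above this set, the linear system
\[
T_xp(v)=\bar X_i(p(x)),\qquad\ip v\omega_Q=(p^*\bar\alpha_i)(x)
\]
has a solution $v\in T_xQ$. The bundle map $v\mapsto(Tp(v),\ip v\omega_Q)$ has locally constant rank on a dense open subset of $Q$. There the system has smooth local solutions $X_i$. The pairs $s_i=(X_i,p^*\bar\alpha_i)$ are sections of the graph of the closed form $\omega_Q$, and $X_i$ is $p$-related to $\bar X_i$. Hence
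\[
p^*\langle[\bar s_1,\bar s_2],\bar s_3\rangle=\langle[s_1,s_2],s_3\rangle=0.
\]
By continuity, the left-hand side vanishes wherever it is defined. The sets $\pi(Q)$ cover $\bar P$ and $\bD$ is Lagrangian, so $\bD$ is closed.

2. The complete invariant vector fields that span $\Q$ project to $\bar P$. Their projections span $T\pi(\Q)$, and the projected flows preserve this distribution. So it is integrable, and its leaves are the accessible sets $\pi(Q)$. By Theorem \ref{thm:proper}, $Q/A\to\pi(Q)$ is a bijective immersion between manifolds of equal dimension, hence a diffeomorphism. The last assertion follows from $T\pi(\D_G)\subseteq T\pi(\Q)$.

3. Let $c$ be a smooth curve in $Q$ tangent to $\D_G$. By Lemma \ref{lem:kappa}, $\kappa\circ c$ is constant, so \eqref{eq:dimension} shows that $\dim T\pi(\D_G)$ is upper semicontinuous along $c$. It is also lower semicontinuous, because $\bD$ is smooth. Hence it is constant, and Lemma \ref{lem:curve} applies to $\pi\circ c$.
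\end{proof}

\subsection{A criterion for arbitrary groups}

\begin{theorem}\label{thm:criterion}
Let $(\bar N,\omega_{\bar N})$ be a presymplectic leaf of a Dirac stratum. The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] The function $\dim\D_G$ is constant on $\pi^{-1}(\bar N)$.
\item[{\rm(b)}] Every level set $L$ of $\hJ$ that meets $\pi^{-1}(\bar N)$ is clean, and $\pi$ induces a presymplectomorphism $(M_L,\omega_L)\to(\bar N,\omega_{\bar N})$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (b) holds, then $\pi^{-1}(\bar N)=G\cdot L$, and $\dim\D_G=\dim L$ on this set.

Assume (a), and let $Q$ be the leaf of $\Q$ that contains $L$. By Proposition \ref{prop:strata}, $\bar N$ is an initial submanifold of $\pi(Q)\cong Q/A$. Its preimage $R$ under the submersion $Q\to Q/A$ is therefore an initial submanifold of $Q$, with
\[
T_xR=\D_G(x)+\lie a\cdot x.
\]
By \eqref{eq:orthogonal}, $\D_G|_R$ is the common kernel of the pullbacks to $R$ of the closed one-forms $\ip{\xi_Q}\omega_Q$, $\xi\in\lie a$. It has constant rank by (a), so it defines a regular foliation of $R$.

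By Proposition \ref{prop:strata}, a curve as in Definition \ref{def:pointwise} that starts in $R$ stays in $R$. It is piecewise smooth in $R$ and tangent to the foliation. So the leaves of the foliation are exactly the level sets of $\hJ$ that meet $R$. In particular, $L$ is clean.

Each leaf of the foliation maps submersively to $\bar N$, and so has an open image. These images cover $\bar N$. Any two of them are equal or disjoint, because $A$ permutes the leaves. Since $\bar N$ is connected, $\pi(L)=\bar N$. The map $M_L\to\bar N$ is thus a surjective submersion, and it is an injective immersion by Theorem \ref{thm:proper}. Hence it is a diffeomorphism.

Finally, for $x\in L$, $(v,a)\in\sE_G(x)$ and $w\in\D_G(x)$, we have
\[
\omega_{\bar N}(T_x\pi(v),T_x\pi(w))=\bar a(T_x\pi(w))=a(w)=(\pi_L^*\omega_L)(v,w).\qedhere
\]
\end{proof}

Together with Theorem \ref{thm:orbit}, the following corollary contains Theorem 7.1 of \cite{JoRa10}. Its first hypothesis concerns only one stratum.

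\begin{corollary}\label{cor:constant}
If $\sE_G$ has constant rank on $P$, then $\bar P$ is a Dirac stratum and {\rm(b)} holds for all its presymplectic leaves. If $\sE_G$ is smooth, this applies to every stratum, and $\hJ=\J_G$.
\end{corollary}

\begin{proof}
Let $C\subseteq P$ be a leaf of $\T_G$. The map $C\to\bar P$ is a submersion, and $G\cdot C$ is open in $P$. Along $C$, the family $\sE_G$ is the intersection of the vector bundles $\sD|_C$ and $TC\oplus\V_G^\circ|_C$. If its rank is constant, it is a smooth subbundle. Composing its sections with local sections of $C\to\bar P$ then shows that $\bD$ is smooth.

In this case $\dim\D_G$ is lower semicontinuous on $C$. By Lemma \ref{lem:kappa}, it is therefore constant on each leaf $Q\subseteq C$ of $\Q$. Each set $\pi^{-1}(\bar N)$ lies in some $G\cdot Q$ by Proposition \ref{prop:strata}, so (a) holds.

If $\sE_G$ is smooth, its rank is both upper and lower semicontinuous on each $C$, and so it is constant on $P$. Then $\D_G=\F_G$ has constant rank on every leaf of $\Q$, and Lemma \ref{lem:curve} gives $\hJ=\J_G$.
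\end{proof}

\subsection{Groups of type (R)}

A connected Lie group is \emph{of type} (R) if, for every $\xi\in\lie g$, all eigenvalues of $\ad_\xi$ lie in $i\R$. By \cite{Guivarch73} and \cite{Jenkins73}, this is equivalent to polynomial volume growth; we shall not use that fact.

\begin{theorem}\label{thm:typeR}
For a connected Lie group $G$, the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] The group $G$ is of type {\rm(R)}.
\item[{\rm(ii)}] For every proper Dirac action of $G$ and every Dirac stratum $\bar P$, all level sets of $\hJ$ in $P$ are clean, and $\pi$ identifies their optimal reduced spaces with the presymplectic leaves of $(\bar P,\bD)$.
\item[{\rm(iii)}] For every free proper Dirac action of $G$ such that $\bD$ is smooth, $\D_G$ has an integral manifold through every point.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). We check condition (a) of Theorem \ref{thm:criterion}. Let $\bar N$ be a presymplectic leaf, and choose a leaf $Q$ of $\Q$ with $\bar N\subseteq\pi(Q)$. Any smooth curve in $\bar N$ lifts to a smooth curve $c$ in the principal bundle $Q\to Q/A$. The lift satisfies $\dot c(t)\in\D_G(c(t))+\lie a\cdot c(t)$. By Lemma \ref{lem:kappa}, the curve $w=\kappa\circ c$ in $\Lambda^2\lie a^*$ then satisfies
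\[
\dot w(t)\in\lie a\cdot w(t)\qquad\text{for all }t.
\]
The Lie algebra $\lie a$ is a quotient of a subalgebra of $\lie g$. Its elements therefore act with imaginary eigenvalues on $\lie a$, and hence on $\Lambda^2\lie a^*$. By Proposition \ref{prop:orbits}, $w$ stays in one orbit of the identity component of $A$. So $\dim\ker\kappa$ is constant along $c$, and by \eqref{eq:dimension} so is $\dim\D_G=\dim\bar N+\dim\ker\kappa$. Since $\bar N$ is connected and $\D_G$ is invariant, (a) follows.

\smallskip
(ii)$\Rightarrow$(iii). Clean level sets are integral manifolds of $\D_G$.

\smallskip
(iii)$\Rightarrow$(i). Suppose that $G$ is not of type (R). We first extract a small solvable subalgebra; this step is classical (see \citealp{LeDonne24}). Choose $\xi\in\lie g$ such that $\ad_\xi$ has an eigenvalue with positive real part. Let $\lambda$ be an eigenvalue with maximal real part, and let $z\in\lie g\otimes\mathbb C$ be an eigenvector for it. Then $[z,\bar z]=0$, since otherwise $2\operatorname{Re}\lambda$ would be an eigenvalue. So
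\[
\lie u=\operatorname{span}_\R\{\operatorname{Re}z,\operatorname{Im}z\}
\]
is abelian and $\ad_\xi$-invariant, and the eigenvalues of $\ad_\xi$ on $\lie u$ have positive real part. Hence $\lie b=\R\xi\oplus\lie u$ is a subalgebra.

Choose $0\neq\nu_0\in\lie u^*$ and a complement of $\lie u$ in $\lie g$ that contains $\xi$. Let $\nu(t)\in\lie g^*$ vanish on this complement, and put
\[
\nu(t)|_{\lie u}=\nu_0\circ\exp(-t^{-2}\ad_\xi|_{\lie u})\quad(t\neq0),\qquad\nu(0)=0.
\]
The curve $\nu$ is smooth, and all its derivatives vanish at $0$. For $t\ne0$ we have
\begin{equation}\label{eq:nu}
\dot\nu(t)(\zeta)=2t^{-3}\,\nu(t)([\xi,\zeta])\qquad\text{for all }\zeta\in\lie b.
\end{equation}

Let $G$ act on $M=G\times\R$ by left translation. We identify elements of $\lie g$ with left invariant vector fields, and denote the left Maurer--Cartan form by $\theta$. Consider the involutive subbundle $F=\lie b\oplus\R\partial_t$ of $TM$ and the exact form $\omega=\dr\langle\nu(t),\theta\rangle$. Then
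\[
\sD=\{(v,\ip v\omega+a)\mid v\in F,\ a\in\Ann F\}
\]
is a closed invariant Dirac structure, and the action is free and proper. A vector $v\in F$ belongs to $\D_G$ exactly when $\ip v\omega$ vanishes on $\V\cap F=\lie b$. That is,
\[
\D_G(g,t)=\{\eta+\tau\partial_t\in F\mid\tau\,\dot\nu(t)(\zeta)=\nu(t)([\eta,\zeta])\text{ for all }\zeta\in\lie b\}.
\]
For $t=0$, this is the whole fiber of $F$. For $t\neq0$, it contains $2t^{-3}\xi+\partial_t$ by \eqref{eq:nu}. It does not contain $\xi$ in that case, because $\nu(t)|_{\lie u}\neq0$ and $\ad_\xi$ is invertible on $\lie u$.

Thus $T\pi(\D_G)=T\R$ everywhere, and the Lagrangian family $\bD$ is the smooth bundle $T\R\oplus\{0\}$. An integral manifold of $\D_G$ through $(e,0)$ would have dimension $\operatorname{rank}F$ and would be tangent to $\partial_t$ at that point. It would then contain points with $t\neq0$, where $\dim\D_G<\operatorname{rank}F$. This is impossible, so (iii) fails.
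\end{proof}

\begin{remark}
In this counterexample, no other choice of level sets would help. A curve tangent to $\D_G$ stays in a leaf of the regular foliation $F=\Q$, and $\kappa$ is constant along it. But $\kappa$ vanishes exactly where $t=0$. So no connected submanifold with tangent spaces contained in $\D_G$ projects onto the presymplectic leaf $\R$.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:torus}
We revisit Example 3.5 of \cite{Ortega02}. The torus $G=\mathbb T^2$ acts by diagonal translation on $M=\mathbb T^2\times\mathbb T^2$, with the symplectic form $\dr\theta_1\wedge\dr\theta_2+\sqrt2\,\dr\psi_1\wedge\dr\psi_2$. The optimal distribution is the common kernel of the forms $\dr\theta_i+\sqrt2\,\dr\psi_i$, $i=1,2$. Its leaf $L$ through the origin is $\R^2$, injectively immersed by
\[
s\mapsto(\theta,\psi)=(-\sqrt2\,s,\,s)\bmod2\pi.
\]
This point lies on the diagonal exactly when $(1+\sqrt2)s\in2\pi\Z^2$. So $G_L\cong\Z^2$ acts on $L\cong\R^2$ by translation along the lattice $\frac{2\pi}{1+\sqrt2}\Z^2$. The action is proper, and the reduced space is a two-torus, although $G_L$ is dense in $G$.

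The argument for non-properness in \cite{Ortega02} takes distinct $g_n\in G_L$ with $g_n\to e$ in $G$, and infers that $g_nz_n\to z$ in $L$ whenever $z_n\to z$ in $L$. This convergence holds in $M$, but not in the manifold topology of $L$.
\end{example}

\begin{example}\label{ex:su2}
Smoothness of $\sE$ is weaker than (H1). Let $G=\operatorname{SU}(2)$ act diagonally on $M=\mathbb S^2\times\mathbb C^2$, and let $\sD=T\mathbb S^2\oplus T^*\mathbb C^2$. At a point $(q,z)$ with $z\neq0$, the action is free and $\sE=\sE_G=T_q\mathbb S^2\oplus\R\,\dr|z|^2$. At $(q,0)$, the isotropy circle fixes no nonzero tangent vector, so $\sE=T_q\mathbb S^2\oplus\{0\}$ and $\sE_G=0$. Both families are smooth.

The vector part $X$ of a descending section satisfies $[X,\Gamma(\V)]\subseteq\Gamma(\V)$ by definition. For a section of $\sD$, this forces $[X,\xi_M]=0$ for all $\xi\in\lie g$, since $T\mathbb S^2\cap\V=0$ where $z\neq0$. So $X$ vanishes on $\mathbb S^2\times\{0\}$, and (H1) fails. Theorem \ref{thm:point} applies nevertheless. The level sets of $\J$ are the spheres $\mathbb S^2\times\{z\}$. The reduced space is a sphere with the zero form if $z\neq0$, and a point if $z=0$.
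\end{example}

\begin{example}
Over a stratum that is not a Dirac stratum, the level sets of $\hJ$ can be singular. Let $\mathbb S^1$ act on the first factor of $M=\mathbb S^1\times\R^2$, and let $\sD$ be the graph of $\dr\theta\wedge\dr(xy)$. Then $\D_G=\ker\dr(xy)$, and $\mathbb S^1\times\{xy=0\}$ is a level set of $\hJ$ that is not a manifold. The smooth optimal distribution is spanned by $\partial_\theta$ and $x\partial_x-y\partial_y$. It splits this set into five level sets of $\J_G$, whose reduced spaces are four half-lines and a point.
\end{example}

\begin{example}
Theorem \ref{thm:typeR} would be false with $\J_G$ in place of $\hJ$, and also with $\D$ in place of $\D_G$, even for compact groups. Let $G=\operatorname{SO}(3)$ act on the first factor of $M=T^*\mathbb S^2\times\R$, whose points we write as $(q,p,t)$. Let $\sD$ be the graph of $\omega=\dr(t\vartheta)$, where $\vartheta$ is the canonical one-form. Up to sign, $\mu=t\,q\times p$ is a momentum map.

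On the set $\{p\neq0\}$, the action is free and $\D_G=\ker T\mu$. This has rank $2$ where $t\neq0$ and rank $4$ where $t=0$, so it is not smooth. In the coordinates $(r,t)=(|p|,t)$ on the stratum, however, $T\pi(\D_G)=\ker\dr(tr)$ at every point. So $\bD$ is the Dirac structure of the regular foliation by the curves $tr=\mathrm{const}$.

On the set $\{p=0\}$, we have $\omega=t\,\dr\vartheta$ and $\D_G=\R\partial_t$, so $\bD=T\R\oplus\{0\}$. Both strata are thus Dirac strata, and Theorem \ref{thm:typeR} applies to them.

If $(X,\alpha)\in\Gamma(\sE_G)$, then $X(\mu)=0$. Hence $X(t)=0$ on $\{t=0,\ p\ne0\}$, and by continuity on $\{t=0\}$. So $\F_G(q,0,0)=0$, and $\J_G$ cuts the presymplectic leaf $\R$ into three reduced spaces.

Finally, $\D(q,0,0)=T_q\mathbb S^2\oplus\R\partial_t$ has dimension $3$, while $\dim\D\leq2$ wherever $t\ne0$. So $\D$ has no integral manifold through $(q,0,0)$.
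\end{example}

\appendix
\section{Curves tangent to the orbits of a representation}

The curve $t\mapsto t^2$ is everywhere tangent to the orbits of the dilation action on $\R$, yet it meets two of them. This cannot happen if all eigenvalues are imaginary. The first step of the proof below is the connected case of the structure theorem for distal linear groups \citep{CoGu74}.

\begin{proposition}\label{prop:orbits}
Let a connected Lie group $A$ act linearly on a finite-dimensional real vector space $W$. Suppose that every element of $\lie a$ acts with eigenvalues in $i\R$. Let $w:I\to W$ be a smooth curve on an interval, with $\dot w(t)\in\lie a\cdot w(t)$ for all $t\in I$. Then $w(I)$ lies in one orbit of $A$.
\end{proposition}

\begin{proof}
We use induction on $\dim W$, the case $W=0$ being trivial. Let $W_0\neq0$ be an irreducible invariant subspace.

We first show that $W_0$ has an invariant inner product. The image of $\lie a$ in $\lie{gl}(W_0)$ acts irreducibly. It is therefore the direct sum of a semisimple ideal and of its center, and the center consists of semisimple endomorphisms \citep[I, \S6]{Bourbaki89}. The semisimple ideal is compact. Otherwise it would contain a copy of $\lie{sl}_2(\R)$, and hence an element with a nonzero real eigenvalue. The center is simultaneously diagonalizable over $\mathbb C$ with imaginary eigenvalues. So the image of $A$ in $\operatorname{GL}(W_0)$ is relatively compact, and it preserves an inner product.

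Fix $t_0\in I$, and let $\bar w$ be the projection of $w$ to $W/W_0$. By induction, $\bar w$ lies in one orbit. This orbit is an initial submanifold diffeomorphic to $A/K$, where $K$ is the stabilizer of $\bar w(t_0)$. Hence $\bar w(t)=g(t)\bar w(t_0)$ for a smooth curve $g$ in $A$ with $g(t_0)=e$. The curve $g(t)^{-1}w(t)$ is again tangent to the orbits, so we may replace $w$ by it.

Now $w$ lies in the affine space $Z=w(t_0)+W_0$, on which $K$ acts by Euclidean isometries. If $\dot w(t)=\xi\cdot w(t)$, then $\xi\cdot\bar w(t_0)=0$, so $\xi$ belongs to the Lie algebra $\lie k$ of $K$. Thus $\dot w(t)\in\lie k\cdot w(t)$ for all $t$.

Fix $t_1\in I$, and let $Y$ be a small embedded open piece of the $K$-orbit through $w(t_1)$. For $z$ in a tubular neighborhood of $Y$ in $Z$, let $y(z)\in Y$ be the foot of the perpendicular from $z$. The function $f(z)=\frac12|z-y(z)|^2$ is smooth, with gradient $z-y(z)$. For $\xi\in\lie k$ and $y=y(z)$, we have
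\[
\dr f(z)(\xi\cdot z)=\langle z-y,\xi\cdot y\rangle+\langle z-y,\xi\cdot(z-y)\rangle=0,
\]
because $\xi\cdot y\in T_yY$ and $\xi$ is skew-symmetric on $W_0$. Hence $f\circ w$ is constant, and so equal to zero, near $t_1$. This means that $w(t)\in Y$ for $t$ near $t_1$. The orbit of $w(t)$ is therefore locally constant in $t$, and hence constant.
\end{proof}

\end{document}
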